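\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rd}{{\rm d}}
\newcommand{\ku}{{\rm Ku}}
\newcommand{\RR}{{\cal R}}
\newcommand{\RD}{{\cal R}_{\rm D}}
\newcommand{\Rh}{\widehat{\cal R}}
\newcommand{\LL}{{\cal L}}
\newcommand{\EE}{{\cal E}}
\newcommand{\NN}{{\cal N}}

\begin{document}

\title{Two-sided bounds on the collision rate of particles advected in
random flows with finite correlation time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rate at which spheres advected by an incompressible random
flow touch for the first time. The Saffman-Turner rate $\RR_0$
overestimates it, because it counts recollisions. The diffusive rate
$\RD$ of Gustavsson, Mehlig and Wilkinson [{\it New J. Phys.}, {\bf 10},
075014, (2008)] was derived for vanishing Kubo number. Here we treat
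their Gaussian model flow at arbitrary Kubo number and particle size. We
show that the inverse steady-state rate equals $1/\RD+1/(2\RR_0)$ plus a
positive-real function of the correlation time. We derive explicit upper
and lower bounds for the steady state and for the approach to it. In
particular $\RD$ is an upper bound at every Kubo number, and its relative
error is of first order in that number. For small particles in two
dimensions the rate is within a constant factor of $\min(\RD,\RR_0)$ at
all Kubo numbers.
\end{abstract}

\section{Introduction}

Cloud droplets and colloidal particles grow by colliding, and stirring of
the surrounding fluid makes collisions more frequent. For particles
without inertia the classical estimates are those of Smoluchowski
\cite{Smo17} for a steady shear, and of Saffman \& Turner \cite{Saf56}
for turbulence. Their rate, $\RR_0$, is the inward flux of particles
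through the sphere of contact.

In a fluctuating flow the same pair can cross this sphere many times, and
only the first crossing matters if the particles coalesce. The rate of
first collisions has been calculated when the flow fluctuates very
rapidly, that is when the Kubo number $\ku$ tends to zero, so that
separations diffuse \cite{Bru97,And07}. The fullest treatment is due to
Gustavsson, Mehlig \& Wilkinson \cite{Gus08}. They obtained the
steady-state rate $\RD$ for particles of any size, and the time
dependence for small particles.

Turbulence, however, corresponds to $\ku\sim1$. At finite $\ku$ the
effect of recollisions has been measured in simulations of model flows
\cite{Bru98,Gus16} and of turbulent suspensions \cite{Vos13,Gon26}; see
\cite{Pum16} for a review. As far as we know, the only published bound is
$\RR_\infty\le\RR_0$ for the steady-state rate $\RR_\infty$ in an
incompressible flow. We know of no published lower bound, and of no bound
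on the error of the diffusion approximation.

In this paper we obtain both, for the incompressible model flow of
\cite{Gus08}. In three dimensions, with $\zeta=\RD/\RR_0$, we show that
\begin{equation}
\label{intro}
1+\frac{\zeta}{2}\;\le\;\frac{\RD}{\RR_\infty}\;\le\;
1+\frac{2\zeta}{\pi}+\frac{43}{6}\,\ku^2
\end{equation}
for every Kubo number and every particle size. No expansion or closure is
made, and the sweeping of particles through the flow is retained. We also
derive an exact representation of the dependence of $\RR_\infty$ on the
correlation time. It improves the left-hand side of (\ref{intro}) to
$(1+\zeta/4)^2$ when $\zeta\le4$.

Sections \ref{s2} and \ref{s3} define the model and the collision rate.
Section \ref{s4} derives two complementary variational inequalities.
These are applied to the steady state in section \ref{s5}, which also
treats slowly varying planar flows, and to the time dependence in section
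\ref{s6}. Section \ref{s7} lists what remains open. A Gaussian average is
evaluated in the appendix.

Several of the ideas come from other subjects. Complementary principles
for even and odd trial functions are classical in neutron transport
\cite{Vla61,Dav66,Kap67}, and are related to the Dirichlet and Thomson
principles for non-reversible processes \cite{Gau14,Lan19}. Trial
functions of low degree in a Gaussian field have been used to bound
single-particle dispersion \cite{Kom02}. Adding a diffusive and a surface
resistance goes back to Collins \& Kimball \cite{Col49}. Our
representation is an analogue of those known for eddy diffusivities
\cite{Ave91,Ave95}, and the argument for it resembles the identification
of first-return generating functions with Schur functions \cite{Gru18}.

\section{Model flow and parameters}
\label{s2}

Spheres of radius $a$ and number density $n_0$ obey
$\dot{\ve r}=\ve u(\ve r,t)$ in $d=2$ or $3$ dimensions. The velocity is
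Gaussian with zero mean, and
\begin{equation}
\label{cov}
\av{u_i(\ve r,t)u_j(\ve 0,0)}=\frac{u_0^2}{d}
\Big[\delta_{ij}+\frac{r_ir_j-r^2\delta_{ij}}{(d-1)\eta^2}\Big]
\exp\Big(-\frac{r^2}{2\eta^2}-\frac{|t|}{\tau}\Big).
\end{equation}
This is the incompressible case of the model in \cite{Gus08}. The Kubo
number is $\ku=u_0\tau/\eta$. A longitudinal velocity gradient has
variance $\sigma^2=u_0^2/(d\eta^2)$.

The separation $\ve R$ of a second particle from a reference particle at
$\ve r(t)$ obeys
\begin{equation}
\label{full}
\dot{\ve R}=\ve u(\ve r+\ve R,t)-\ve u(\ve r,t).
\end{equation}
For $a\ll\eta$ it is customary to replace this by
\begin{equation}
\label{lin}
\dot{\ve R}=\mathbb A\ve R,\qquad A_{ij}=\partial_ju_i(\ve r(t),t).
\end{equation}
We call these the full and the linearised flow, and treat them together.
The radial velocity $v=\dot R$ at a fixed separation has variance
\begin{equation}
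S(R)=2\sigma^2\eta^2\big(1-e^{-R^2/2\eta^2}\big)
\quad\mbox{or}\quad S(R)=\sigma^2R^2,
\end{equation}
respectively. We use three standard facts.

(i) Realisations of $\ve u$ are smooth in $\ve r$, with spatial
derivatives continuous in $(\ve r,t)$, and grow sublinearly in $\ve r$.
Trajectories therefore exist for all times.

(ii) The field is an Ornstein-Uhlenbeck process in $t$, with transition
operator $e^{-tN/\tau}$. The operator $N$ is self-adjoint, commutes with
translations, and equals $n$ on Hermite polynomials of degree $n$ in the
field. Also $\av{\phi N\phi}=\av{|D\phi|^2}$, where $D\phi$ is the
gradient of $\phi$ with respect to the field in the Cameron-Martin norm.
This formula applies to functions which are Lipschitz in a $C^k$ norm on
a bounded region. For them $|D\phi|$ is at most a constant times the
local Lipschitz constant \cite{Bog98}.

(iii) In a homogeneous incompressible flow, the field seen from an
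advected particle has at each instant the same distribution as the field
seen from a fixed point \cite{Zir01}.

\section{The collision rate}
\label{s3}

Initially the other particles are uniformly distributed outside the
sphere $R=2a$, independently of the flow. As in \cite{Gus08} the
suspension is dilute, so that only pairs are considered. Let $t_*$ be the
first time at which $R=2a$. The mean number of first collisions, and
their rate, are
\begin{equation}
\NN(t)=n_0\int_{R>2a}\rd\ve R\;{\rm Prob}(t_*\le t\,|\,\ve R),
\qquad \RR(t)=\frac{\rd\NN}{\rd t}.
\end{equation}
We shall see that $\RR(t)$ is non-increasing. We work with
\begin{equation}
\Rh(p)=p\int_0^\infty\rd t\,e^{-pt}\,\RR(t),\qquad p>0,
\end{equation}
which tends to $\RR_\infty=\lim_{t\to\infty}\RR(t)$ as $p\to0$.

Let $A_d(R)$ be the area of a sphere of radius $R$, let $\oint$ denote
the surface integral over $R=2a$, and put $v_+=\max(v,0)$. The
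Saffman-Turner rate and the diffusive rate of \cite{Gus08} are
\begin{equation}
\label{known}
\RR_0=n_0\oint\av{v_+}=n_0A_d(2a)\sqrt{\frac{S(2a)}{2\pi}},\qquad
\RD=n_0\tau\Big[\int_{2a}^\infty\frac{\rd R}{A_dS}\Big]^{-1}.
\end{equation}
Here these formulae serve only as definitions. Note that $\RR_0$ is
independent of $\tau$, while $\RD\propto\tau$. All rates are proportional
to $n_0$, and from now on we put $n_0=1$.

\section{Variational inequalities at finite Kubo number}
\label{s4}

At finite $\ku$ the separation alone is not a Markov process, and the
whole velocity field must be included in the state. We avoid the
resulting infinite-dimensional boundary-value problem by advancing the
field in discrete steps, so that only bounded operators occur.

\subsection{Motion in a frozen field}

The state is $z=(\ve u,\ve R)$, where $\ve u$ is the instantaneous field
with the origin at the reference particle. Let $m$ be the product of the
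Gaussian measure and $\rd\ve R$. We write $(\cdot,\cdot)$ and $\|\cdot\|$
for the scalar product and norm of $L^2(m)$. The set of states with
$R\le2a$ is denoted by $B$, and $\|\cdot\|_{\rm e}$ is the norm restricted
to its exterior.

Let $\Phi_s$ advance the state by a time $s$ with the Eulerian field
frozen. It preserves $m$, by (iii) and because $\ve R$ evolves in a
volume-preserving way. For a time step $\delta$ the operator
$U\phi=\phi\circ\Phi_\delta$ is therefore unitary. We denote the
derivative along $\Phi_s$ by $\LL$. A function is called even or odd
according to its behaviour under $\ve u\to-\ve u$. This substitution
reverses the frozen motion, so $\LL$ changes the parity, whereas $N$
preserves it.

Let $\Gamma$ be the set of $z\in B$ with $\Phi_\delta z\notin B$. For any
$G\ge0$,
\begin{equation}
\label{flux}
\int_\Gamma\rd m\;G\circ\Phi_\delta\le
\int_0^\delta\rd s\oint\av{v_+\,G\circ\Phi_s}.
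\end{equation}
To see this, fix the field. Map a time $s'\in[0,\delta]$ and a point of
the sphere to the initial separation which arrives there at time $s'$. By
incompressibility this map has Jacobian $|v|$. Every point of $\Gamma$ is
the image of a point with $v\ge0$. Changing variables, averaging with
(iii) and putting $s=\delta-s'$ gives (\ref{flux}). In particular
$m(\Gamma)\le\delta\RR_0$.

We call a real function $\phi$ admissible if it has the following
properties. It is continuously differentiable along $\Phi_s$. The norms
$\|\phi\|$, $\|\LL\phi\|$ and $\|N^{1/2}\phi\|_{\rm e}$ are finite.
Finally, $|\phi|$ is bounded by a multiple of
$1+|\ve u(\ve0)|+|\ve u(\ve R)|$ in the full flow, or of $1+|\mathbb A|$
in the linearised flow.

For such functions $(U-1)\phi/\delta\to\LL\phi$ in $L^2(m)$. By (iii) the
moments of $\phi\circ\Phi_s$ are bounded uniformly in $s$, so we may pass
to the limit in (\ref{flux}). If $\phi$ is even or odd, this gives
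\begin{equation}
\label{bdry}
\limsup_{\delta\to0}\frac2\delta\int_\Gamma\rd m\,(U\phi)^2
\le2\oint\av{v_+\phi^2}=\oint\av{|v|\phi^2}.
\end{equation}
The same holds for $1-\phi$ when $\phi$ is even.

\subsection{Discrete time steps}

Hold the field at $\ve u(\cdot,n\delta)$ during
$n\delta\le t<(n+1)\delta$. The states $z_n$ at times $n\delta$ form a
Markov chain with transition operator $Ue^{-\delta N/\tau}$ and invariant
measure $m$. Let $n_*$ be the first $n$ with $z_n\in B$. Let $m_n$ be the
measure of the event $n_*=n$, when $z_0$ is distributed according to $m$.

Entries into $B$ balance exits, so $m_1=m(\Gamma)$. By invariance, $m_n$
is also the measure of the event that $z_1,\dots,z_n\notin B$ and
$z_{n+1}\in B$. This contains the event $n_*=n+1$. Hence
\begin{equation}
\label{mono}
m_{n+1}\le m_n\le\delta\RR_0,\qquad n\ge1 .
\end{equation}

We next check that $\sum_{1\le n\le t/\delta}m_n\to\NN(t)$ as
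$\delta\to0$. By (i) the trajectories converge uniformly on bounded time
intervals. Apply Sard's theorem to the map used for (\ref{flux}), now
with the time-dependent field. It shows that the initial separations
which meet the sphere with $v=0$ have zero volume. For all others
$n_*\delta\to t_*$. Those with $t_*=t$ also have zero volume.

It remains to control large initial separations. In the full flow,
contact before time $t$ requires one particle to travel at least
$(R-2a)/2$. In the linearised flow it requires
$\int_0^t\rd t'\,|\mathbb A|\ge\ln(R/2a)$. By (iii) and Jensen's
inequality, the distance travelled has all moments, and the integral all
exponential moments, bounded uniformly in $\delta$. The probability of
contact is thus $O(R^{-d-1})$, and dominated convergence applies.

By (\ref{mono}), $\NN$ is concave, so that $\RR(t)$ is non-increasing and
at most $\RR_0$. It also follows that
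\begin{equation}
\label{Qlim}
Q_\delta\equiv\frac{1-e^{-p\delta}}{\delta}\sum_{n\ge1}
e^{-p\delta(n-1)}m_n\;\longrightarrow\;\Rh(p).
\end{equation}

Now put $M=p+N/\tau$. Let $\Pi$ act as $e^{-\delta M}$ outside $B$ and as
$e^{-\delta N/\tau}$ inside, so that $\Pi1_B=1_B$. Define $k(z)$ to be
the expectation of $e^{-p\delta(n_*-1)}$ for $z\notin B$, and zero in
$B$. By the Markov property $h=1_B+k$ satisfies
\begin{equation}
\label{heq}
h=U\Pi h\quad\mbox{outside }B .
\end{equation}
The function $k$ is bounded, and integrable by (\ref{mono}). Since
$\|\Pi k\|\le e^{-p\delta}\|k\|$, it is the only solution of (\ref{heq})
in $L^2(m)$, and is given by a convergent Neumann series.

The function $q=h-U\Pi h$ vanishes outside $B$ by (\ref{heq}). It also
vanishes at states which are in $B$ before and after a step. It is
therefore supported on $\Gamma$. Integrating it gives
\begin{equation}
\label{qint}
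\int_\Gamma\rd m\,q=(1-e^{-p\delta})\int\rd m\,k=\delta Q_\delta .
\end{equation}
Two identities follow from the unitarity of $U$. Expanding
$\|h-q\|^2=\|\Pi h\|^2$, and using $h=1$ on $\Gamma$, we find
\begin{equation}
\label{energy}
2\delta\,{\rm Re}\,Q_\delta=\|q\|^2+\|k\|^2-\|\Pi k\|^2 .
\end{equation}
(The real part is written for later use.) Also
$(q,U\phi)=(h,(U-\Pi)\phi)$ for any $\phi\in L^2(m)$, that is
\begin{equation}
\label{test}
(q,U\phi)=(1_B,(U-1)\phi)+(k,(U-\Pi)\phi).
\end{equation}

\subsection{Upper and lower inequalities}

With $M_\delta=(1-e^{-2\delta M})/2\delta$, equation (\ref{energy}) reads
$Q_\delta=\|q\|^2/2\delta+\|M_\delta^{1/2}k\|^2$. For any function $G$
the Cauchy-Schwarz inequality then gives
\begin{equation}
\label{CS}
\frac{1}{\delta^2}\big[(q,G)+(k,(U-\Pi)\phi)\big]^2\le Q_\delta
\Big[\frac2\delta\int_\Gamma\rd m\,G^2
+\Big\|M_\delta^{-1/2}\frac{U-\Pi}{\delta}\phi\Big\|_{\rm e}^2\Big].
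\end{equation}
Because $M\ge p$, the operators $M_\delta^{-1/2}$ are uniformly bounded
and converge strongly to $M^{-1/2}$. Outside $B$ we also have
\[
M_\delta^{-1/2}\,\frac{1-\Pi}{\delta}
=\Big[\frac2\delta\tanh\frac{\delta M}{2}\Big]^{1/2},
\]
which increases to $M^{1/2}$ as $\delta\to0$. For admissible $\phi$ the
last term in (\ref{CS}) therefore tends to
$\|M^{-1/2}\LL\phi-M^{1/2}\phi\|_{\rm e}^2$. If $\phi$ is even or odd,
the two parts have opposite parities, and the limit is
\begin{equation}
\EE(\phi)=\|M^{1/2}\phi\|_{\rm e}^2+\|M^{-1/2}\LL\phi\|_{\rm e}^2 .
\end{equation}

First take an even function $\phi=f$, and $G=1-Uf$. By (\ref{qint}) and
(\ref{test}), the left-hand side of (\ref{CS}) equals
$[Q_\delta-(1_B,(U-1)f)/\delta]^2$. This tends to $\Rh^2$, because
$\LL f$ is odd and integrates to zero over $B$. Next take an odd function
$\phi=g$, and $G=-Ug$. The left-hand side now tends to $(1_B,\LL g)^2$.
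Using (\ref{bdry}) in both cases, we obtain
\begin{equation}
\label{var}
\frac{(1_B,\LL g)^2}{\EE(g)+\oint\av{|v|g^2}}\;\le\;\Rh(p)\;\le\;
\EE(f)+\oint\av{|v|(1-f)^2}
\end{equation}
for all admissible odd $g$ and even $f$. The rest of the paper is based
on (\ref{energy}) and (\ref{var}).

\subsection{Radial trial functions}

Let $f=f(R)$ be smooth with compact support. Then $\LL f=vf'$ is of
degree one in the field, and
\begin{equation}
\label{Ef}
\EE(f)=\int_{2a}^\infty\rd R\,A_d\,(pf^2+D_pf'^2),\qquad
D_p(R)=\frac{\tau S(R)}{1+p\tau}.
\end{equation}
Normalise $f(2a)=1$ and use $cf$ in (\ref{var}). The right-hand side is
$c^2\EE(f)+2\RR_0(1-c)^2$. Minimising over $c$ gives
\begin{equation}
\label{up}
\frac1{\Rh(p)}\ge\frac1{\EE(f)}+\frac1{2\RR_0}.
\end{equation}

For the other inequality take
\begin{equation}
\label{g}
g=\frac{F(R)\,v}{A_dS},
\end{equation}
where $F$ is bounded, continuously differentiable and zero near $R=0$,
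with $F(2a)=1$. Then
\begin{equation}
\label{Lg}
\LL g=\frac{F'}{A_d}+\frac{FY+F'(v^2-S)}{A_dS},\qquad
Y=\LL v-\frac{(A_dS)'}{A_dS}\,v^2 .
\end{equation}
The function $Y$ is quadratic in the field. In the appendix we show that
\begin{equation}
\label{Y}
\av{Y}=0,\qquad\av{Y^2}\le2d\,c_d\,\sigma^2S,\qquad
c_2=8,\quad c_3=\frac{43}{6}.
\end{equation}
The two terms of $\LL g$ are thus eigenfunctions of $M$, with eigenvalues
$p$ and $p+2/\tau$, and $(1_B,\LL g)=1$. Define
\begin{equation}
I_1=\int_{2a}^\infty\rd R\,\frac{F^2}{A_dD_p},\qquad
I_2=\frac1p\int_{2a}^\infty\rd R\,\frac{F'^2}{A_d}.
\end{equation}
If these are finite, $g$ is admissible. We have
$\|M^{1/2}g\|_{\rm e}^2=I_1$, and the first term of $\LL g$ contributes
$I_2$ to $\EE(g)$. Since $\av{(v^2-S)^2}=2S^2$, the squared norm of the
second term is at most
\[
\bigg[\Big(\frac{2dc_d\sigma^2\tau}{1+p\tau}I_1\Big)^{1/2}
+(2pI_2)^{1/2}\bigg]^2\le
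\Big(\frac{2dc_d\sigma^2\tau}{1+p\tau}+2p\Big)(I_1+I_2).
\]
Finally, $\av{|v|^3}=(8S^3/\pi)^{1/2}$ gives
$\oint\av{|v|g^2}=2/(\pi\RR_0)$. Collecting terms and using
$d\sigma^2\tau^2=\ku^2$, we find
\begin{equation}
\label{low}
\frac1{\Rh(p)}\le(1+\epsilon_p)(I_1+I_2)+\frac{2}{\pi\RR_0},\qquad
\epsilon_p=\frac{2}{2+p\tau}\Big(\frac{c_d\ku^2}{1+p\tau}+p\tau\Big).
\end{equation}

\section{Steady state}
\label{s5}

\subsection{Bounds for arbitrary particle size}

Let $p\to0$ in (\ref{up}), and then minimise over $f$. The infimum of
$\tau\int\rd R\,A_dSf'^2$ is $\RD$. It is approached by taking
$f'\propto1/(A_dS)$ out to a large radius.

For the full flow in two dimensions $\RD=0$, and hence $\RR_\infty=0$ at
every $\ku$. We return to this case in section \ref{s6}, and exclude it
until then. In the other cases $\RD>0$, and we may take $F=1$ outside $B$
in (\ref{low}). Then $I_2=0$ and $I_1\to1/\RD$, so that
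\begin{equation}
\label{steady}
\frac1\RD+\frac1{2\RR_0}\;\le\;\frac1{\RR_\infty}\;\le\;
\frac{1+c_d\ku^2}{\RD}+\frac{2}{\pi\RR_0}.
\end{equation}
For $d=3$ this is (\ref{intro}).

\subsection{Exact dependence on the correlation time}

Keep $u_0$, $\eta$ and $a$ fixed, and let $\tau$ be complex with
${\rm Re}\,\tau>0$. The operator $\Pi$ is analytic in $\tau$, and its norm
outside $B$ is still at most $e^{-p\delta}$. The Neumann series for
(\ref{heq}) therefore continues $k$, $q$ and
$Q_\delta=\delta^{-1}\int\rd m\,q$ analytically to this half-plane. The
function $q$ is still supported on $\Gamma$, and (\ref{energy}) still
holds. Hence
\[
|\delta Q_\delta|^2\le m(\Gamma)\|q\|^2\le
2\delta^2\RR_0\,{\rm Re}\,Q_\delta .
\]
This says that $Q_\delta$ lies in the disc $|Q-\RR_0|\le\RR_0$.

The limits $\delta\to0$ and then $p\to0$ exist for real $\tau$. By
Vitali's theorem, $\RR_\infty(\tau)$ extends to an analytic function with
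values in the same disc. It is positive for real $\tau$ by
(\ref{steady}). As zero lies on the boundary of the disc, it has no zeros,
by the maximum principle. Thus
\[
W(\tau)=\frac1{\RR_\infty}-\frac1{2\RR_0}
\]
is positive-real: it is analytic with non-negative real part for
${\rm Re}\,\tau>0$, and real for real $\tau$.

By Cauer's theorem \cite{Cau32}, such a function has the form
$b\tau+\int_{[0,\infty)}\tau\,\rd\mu(s)/(\tau^2+s^2)$. Here $b\ge0$, and
$\mu$ is a positive measure with $\int\rd\mu/(1+s^2)<\infty$. The mass of
$\mu$ at $s=0$ is $\lim_{\tau\to0}\tau W$, which by (\ref{steady}) equals
the constant $\tau/\RD$. Separating this mass we obtain
\begin{equation}
\label{rep}
\frac1{\RR_\infty}=\frac1\RD+\frac1{2\RR_0}
+\tau\Big[b+\int_{s>0}\frac{\rd\mu(s)}{\tau^2+s^2}\Big],
\end{equation}
where $b$ and $\mu$ do not depend on $\tau$.

Equation (\ref{rep}) is exact. Although we do not know $b$ and $\mu$,
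their positivity has definite consequences. The rate is analytic for all
$\ku>0$, and $\RR_\infty/\RD$ decreases strictly with $\ku$. Moreover
$|\tau W'|\le W$, and by dimensional analysis $\RR_\infty/u_0$ depends on
$u_0$ and $\tau$ only through $u_0\tau$. At fixed $\tau$ we therefore have
\begin{equation}
\frac{\RR_\infty}{2\RR_0}\le
\frac{\partial\ln\RR_\infty}{\partial\ln u_0}\le
2-\frac{\RR_\infty}{2\RR_0}.
\end{equation}
Faster stirring always raises the collision rate, but less than
quadratically.

The representation also sharpens the upper bound. The ratio
$\zeta=\RD/\RR_0$ is proportional to $\tau$. At $\zeta=4$ the inequality
$\RR_\infty\le\RR_0$ forces the last term of (\ref{rep}) to be at least
$1/(4\RR_0)$. The square bracket is a non-increasing function of $\tau$.
For $\zeta\le4$ the last term is therefore at least $\zeta/(16\RR_0)$.
Combining this with (\ref{steady}) gives
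\begin{equation}
\label{main}
\frac{\RD}{1+2\zeta/\pi+c_d\ku^2}\;\le\;\RR_\infty\;\le\;
\begin{cases}
\RD\,(1+\zeta/4)^{-2}&\mbox{if }\zeta\le4,\\[1mm]
\RR_0&\mbox{if }\zeta\ge4.
\end{cases}
\end{equation}
Equations (\ref{rep}) and (\ref{main}) are our principal results for the
steady state. For $\zeta<4$ the upper bound lies strictly below both
$\RD$ and $\RR_0$, and at $\zeta=4$ it joins $\RR_0$ tangentially.

\subsection{Small particles}

For the linearised flow, (\ref{known}) gives
\begin{equation}
\RR_0=\frac{2aA_d(2a)\,\sigma}{\sqrt{2\pi}},\qquad
\RD=2aA_d(2a)\,d\sigma^2\tau,\qquad\zeta=\sqrt{2\pi d}\;\ku .
\end{equation}
Table \ref{tab} evaluates (\ref{main}) in three dimensions. Already at
$\ku=0.1$ the true rate is at least $18$ per cent below $\RD$. At $\ku=1$
it exceeds $0.39\,\RR_0$. In two dimensions at $\ku=0.04$, the larger
value simulated in \cite{Gus08}, it is between $6.7$ and $9.4$ per cent
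below $\RD$.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline
$\ku$&0.01&0.1&0.3&1\\
\hline
lower bound&0.972&0.741&0.404&0.091\\
upper bound&0.979&0.814&0.570&0.231\\
\hline
\end{tabular}
\caption{\label{tab}Bounds (\ref{main}) on $\RR_\infty/\RD$ for the
linearised flow in three dimensions, rounded outwards.}
\end{table}

In the full flow $S(R)/R^2$ is decreasing and at most $\sigma^2$.
Inserting $S(R)\le S(2a)(R/2a)^2$ into (\ref{known}) shows that
$\zeta\le\sqrt{2\pi d}\,\ku$. The lower bounds in table \ref{tab}
therefore hold for particles of every size. The first case of
(\ref{main}) applies to all sizes when $\ku\le0.92$.

\subsection{Slowly varying flows in two dimensions}

As $\ku\to\infty$, the lower bound in (\ref{main}) becomes small compared
with $\RR_0$. One might suspect that the rate itself does so in two
dimensions, where a frozen flow is not chaotic. We now show for the
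linearised flow that it does not. We construct a trial function which
describes pairs separated by the shear inside a vortex.

Put $\eta=\sigma=1$. As (\ref{lin}) is linear, we may also measure
$\ve R$ in units of $2a$. We describe the field by its stream function,
$\ve u=(\partial_2\psi,-\partial_1\psi)$, whose equal-time covariance is
$\psi_*(\ve r)=e^{-r^2/2}$. Below, $C$ denotes constants independent of
$\tau$ and of the parameter $\ell$ to be introduced.

\paragraph{Selecting a vortex.}
Using a rotationally invariant $C^4$ norm, let
\[
\rho(\psi)=\min_{\pm}\;\min_{|\ve c|\le2}\Big[
\|\psi(\ve c+\cdot)\mp\psi_*\|_{C^4(r\le3)}
+|\psi(\ve0)\mp e^{-1/2}|\Big],
\]
and put $\chi=\max(1-\rho/\varepsilon,0)$ for a small fixed
$\varepsilon$. This function is even, rotationally invariant and
Lipschitz in $C^4(r\le5)$. Also $\av\chi>0$, because translates of the
covariance lie in the Cameron-Martin space, and hence in the support of
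the Gaussian measure \cite{Bog98}.

If $\rho<2\varepsilon$, the minimising centre has
$|\ve c|=1+O(\varepsilon)$. The streamline through the origin is then a
closed curve near the unit circle about $\ve c$. Moving the origin along
it leaves $\psi(\ve0)$ unchanged, and keeps the centre within distance
$2$. So $\rho$ cannot increase along the streamline, and by periodicity
it is constant. Thus $\chi$ is conserved by $\Phi_s$.

\paragraph{Shear coordinates.}
On the set $\rho<2\varepsilon$ write $\ve u$ for $\ve u(\ve0)$, and
$\ve u^\perp$ for its rotation by $\pi/2$. Put
$\xi=\ve u\cdot\ve R/u^2$ and $y=\ve u^\perp\cdot\ve R$. In a frozen
field both $\ve u$ and $\ve R$ solve (\ref{lin}), and $\mathbb A$ is
traceless. Hence
\[
\LL y=0,\qquad\LL\xi=\beta y,\qquad
\beta=\ve u\cdot(\mathbb A+\mathbb A^T)\ve u^\perp/u^4 .
\]
Let $P$ be the period of the streamline and $\bar\beta$ the time average
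of $\beta$ around it. For the exact vortex $\pm\psi_*$ one finds
$\beta=\pm e^{1/2}$ on the unit circle. So $\bar\beta$ is bounded away
from zero if $\varepsilon$ is small. The function
$\gamma=P^{-1}\int_0^P\rd s\,s\,(\beta\circ\Phi_s-\bar\beta)$ satisfies
$\LL\gamma=\beta-\bar\beta$. With $x=(\xi-\gamma y)/\bar\beta$ we get
\begin{equation}
\label{shear}
\LL x=y,\qquad\LL y=0,\qquad\rd\ve R=|\bar\beta|\,\rd x\,\rd y .
\end{equation}

The functions $\xi$, $y$ and $\bar\beta$ are odd, while $\gamma$ and $x$
are even. Closed streamlines depend smoothly on the field, so $\ve u$,
$\bar\beta$ and $\gamma$ are bounded and have bounded derivatives with
respect to $\psi\in C^4(r\le5)$. Consequently $|x|+|y|$ is comparable
with $R$, and $|Dx|+|Dy|\le CR$.

\paragraph{The trial function.}
Fix $\varepsilon_1$ so small that the square $|x|,|y|\le\varepsilon_1$
always lies inside $B$. Choose three smooth functions:
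\begin{itemize}
\item $\varsigma(x)$ equals ${\rm sgn}\,x$ for $|x|\ge\varepsilon_1$;
\item $w(y)$ is odd, vanishes for $|y|\ge\varepsilon_1$, and has
$\int\rd y\,yw=1$;
\item $\lambda(X)$ is even, is non-decreasing in $|X|$, equals $1$ for
$|X|\le1$, and equals $|X|$ for $|X|\ge2$.
\end{itemize}
For large $\ell$ put $X=x/\ell$ and
\begin{equation}
g_1=\frac{\chi}{|\bar\beta|}\,\varsigma(x)\,\lambda^{-2}\,w(y/\lambda),
\qquad\lambda=\lambda(X).
\end{equation}
This function is odd and bounded. Inside $B$ we have $\lambda=1$, so
(\ref{shear}) gives $(1_B,\LL g_1)=2\av\chi$. On its support
$|y|\le\varepsilon_1\lambda$ and $R\le C\ell\lambda$, and
\begin{equation}
\label{area}
\int_{|y|\le\varepsilon_1\lambda}\rd x\,\rd y\;\lambda^{-4}\le C\ell .
\end{equation}
The chain rule gives $|Dg_1|\le C\ell\lambda^{-2}$ there, and hence
$\|N^{1/2}g_1\|_{\rm e}^2\le C\ell^3$.

Outside $B$ the factor $\varsigma$ is locally constant on the support,
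and differentiation gives
\[
\LL g_1=\frac{\chi}{\ell|\bar\beta|}\,\partial_yH(X,y),\qquad
H=-|\lambda'(X)|\,\frac{y^2}{\lambda^3}\,w(y/\lambda).
\]
Here $|H|\le C/\lambda$ and $|\partial_XH|\le C/\lambda^2$. On the
support of $H$ we have $|x|\ge\ell$. Both $R$ and $|\ve u\cdot\ve R|$ are
therefore comparable with $\ell\lambda$ there.

We now convert $\partial_y$ into a derivative with respect to the field.
Split $\psi$ into its regression on the Gaussian vector $\ve u(\ve0)$ and
an independent remainder. Let $\partial_\vartheta$ be the derivative with
respect to the polar angle of $\ve u(\ve0)$, at fixed modulus, remainder
and $\ve R$. It is antisymmetric under the Gaussian average. It satisfies
$|\partial_\vartheta\phi|\le u|D\phi|$ and
$\partial_\vartheta y=-\ve u\cdot\ve R$. Hence, outside $B$,
\begin{equation}
\label{KK}
\LL g_1=\partial_\vartheta K_1+K_2,\qquad
K_1=-\frac{\chi H}{\ell|\bar\beta|\,\ve u\cdot\ve R}.
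\end{equation}
The function $-K_2$ collects the terms in which $\partial_\vartheta$ acts
on $\chi$, $\bar\beta$, $\ve u\cdot\ve R$ or $X$. Since
$|\partial_\vartheta(\ve u\cdot\ve R)|\le CR$ and
$|\partial_\vartheta X|\le C\lambda$, both $|K_1|$ and $|K_2|$ are at most
$C\ell^{-2}\lambda^{-2}$. By (\ref{area}),
\[
\|K_1\|_{\rm e}^2+\|K_2\|_{\rm e}^2\le C\ell^{-3}.
\]
For each $\ve R$, antisymmetry gives $\av{\partial_\vartheta K_1}=0$ and
$\av{\phi\,\partial_\vartheta K_1}^2\le C\av{K_1^2}\av{\phi N\phi}$ for all
$\phi$. Thus
$\|N^{-1/2}\partial_\vartheta K_1\|_{\rm e}^2\le C\ell^{-3}$.

\paragraph{Removing the mean.}
The mean $\av{\LL g_1}=\av{K_2}$ must be cancelled before we let $p\to0$.
By isotropy it depends only on $R$. It is continuous and vanishes just
outside $B$. Let $g_2$ be of the form (\ref{g}), with $F=0$ for $R\le1$
and $F'=-2\pi R\av{K_2}$ for $R>1$. Integration by parts gives Hardy's
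inequality
\[
\int_1^\infty\rd R\,F^2R^{-3}\le\int_1^\infty\rd R\,F'^2R^{-1}
\le C\|K_2\|_{\rm e}^2 .
\]
With (\ref{Lg}) and (\ref{Y}) this yields
$\|g_2\|^2+\|\LL g_2\|^2\le C\ell^{-3}$. Also $|F|\le CR$, so that
$|g_2|\le C|\mathbb A|$.

The function $g=g_1+g_2$ is therefore admissible and odd. Outside $B$ we
have $\LL g=\partial_\vartheta K_1+(K_2+\LL g_2)$, and the bracket has zero
mean by (\ref{Lg}). On functions with zero mean
$M^{-1}\le\tau N^{-1}\le\tau$. Letting $p\to0$ in (\ref{var}) we obtain
\begin{equation}
\frac{4\av\chi^2}{\RR_\infty}\le
C\Big(1+\frac{\ell^3}{\tau}+\frac{\tau}{\ell^3}\Big)
\end{equation}
for all $\ell$ exceeding a fixed $\ell_0$.

For $\tau\ge\ell_0^3$ choose $\ell=\tau^{1/3}$. For smaller $\tau$ use
(\ref{main}). We conclude that there is a numerical constant $c>0$ such
that the linearised flow in two dimensions satisfies
\begin{equation}
\label{allKu}
c\,\min(\RD,\RR_0)\le\RR_\infty\le\min(\RD,\RR_0)
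\qquad\mbox{for all }\ku>0 .
\end{equation}

\section{Time dependence}
\label{s6}

We return to both flows, in two or three dimensions, and keep $p>0$. Let
$\Rh_{\rm T}(p)$ be the minimum of (\ref{Ef}) subject to $f(2a)=1$. Since
$S\le\sigma^2R^2$, functions of compact support are dense in the
corresponding norm, so this minimum may be used in (\ref{up}). The
minimiser satisfies
\begin{equation}
\label{tel}
(A_dD_pf')'=pA_df,\qquad\Rh_{\rm T}=-A_dD_pf'\big|_{R=2a}.
\end{equation}
This is the Laplace-transformed diffusion equation of \cite{Gus08}, with
the diffusivity divided by $1+p\tau$ as in a telegraph equation.

In (\ref{low}) take $F=-A_dD_pf'/\Rh_{\rm T}$. Then $F(2a)=1$ and
$F'=-pA_df/\Rh_{\rm T}$. The minimiser is non-negative, so $F$ decreases.
It cannot become negative, because $f$ would then increase indefinitely
from that radius on and fail to be square-integrable. So $0\le F\le1$.
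Substitution gives $I_1+I_2=\EE(f)/\Rh_{\rm T}^2=1/\Rh_{\rm T}$, and hence
\begin{equation}
\label{time}
\frac1{\Rh_{\rm T}(p)}+\frac1{2\RR_0}\;\le\;\frac1{\Rh(p)}\;\le\;
\frac{1+\epsilon_p}{\Rh_{\rm T}(p)}+\frac{2}{\pi\RR_0}.
\end{equation}
This is our result for the time dependence. It holds for all $p$, $\ku$
and $a$. Since $\epsilon_p\le c_d\ku^2+\min(p\tau,2)$, it also covers
times shorter than $\tau$, where the diffusion approximation fails.

It can be converted into a statement at a fixed time. Because $\RR(t)$ is
non-increasing, Jensen's inequality and Chebyshev's integral inequality
give, respectively,
\begin{equation}
\label{taub}
\Rh(1/t)\le\frac{\NN(t)}{t}\le\frac{e}{e-1}\,\Rh(1/t).
\end{equation}
For $\ku\le1$ the mean number of collisions is thus determined within
numerical factors, uniformly in time and particle size.

For the linearised flow the solution of (\ref{tel}) is
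$f=(2a/R)^\alpha$, and
\begin{equation}
\Rh_{\rm T}(p)=2aA_d(2a)\,\frac{{\cal D}\alpha}{1+p\tau},\qquad
\alpha=\frac d2+\sqrt{\frac{d^2}{4}+\frac{p(1+p\tau)}{\cal D}},
\end{equation}
where ${\cal D}=\sigma^2\tau$. As $\tau\to0$ at fixed ${\cal D}$ and $p$,
both bounds on $\Rh(p)$ converge to the transform of
\[
\RR(t)=aA_d(2a)\,d{\cal D}\Big[1+
\frac{2e^{-d^2{\cal D}t/4}}{d\sqrt{\pi{\cal D}t}}
+{\rm erf}\Big(\frac d2\sqrt{{\cal D}t}\Big)\Big].
\]
This is the time-dependent rate found in \cite{Gus08} for incompressible
flow, and (\ref{time}) bounds the error of its transform.

For the full flow in two dimensions, $S$ lies between positive constants
when $R\ge2a$. So $\Rh_{\rm T}$ is comparable with the flux to a disc for
constant diffusivity, which is of order $1/\ln(1/p)$ as $p\to0$. By
(\ref{time}) and (\ref{taub}), $\NN(t)$ is of order $t/\ln t$ at long
times, for every fixed $\ku$ and $a$. A non-zero steady rate in the plane
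is therefore a property of the linearised flow only.

\section{Concluding remarks}
\label{s7}

The diffusive and Saffman-Turner rates both appear in the exact relation
(\ref{rep}). Together with $\ku$, they bound the rate of first collisions
from both sides. The relative gap between the steady-state bounds tends
to zero with $\ku$, uniformly in the particle size.

We have not found the rate in closed form at finite $\ku$. For small
particles in three dimensions at $\ku=1$ the bounds differ by a factor of
about $2.5$, and the upper one is $\RR_0$ itself. Trial functions of
higher degree in the field can be inserted in (\ref{var}) and require
only Gaussian averages, but we have not shown that the resulting bounds
converge. We have not evaluated the constant in (\ref{allKu}). Its
derivation uses closed streamlines, and the three-dimensional analogue is
left open.

Compressible flows, which were included in \cite{Gus08}, are not covered,
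because $U$ is then not unitary. Nor is Navier-Stokes turbulence, whose
velocity field is not a reversible Markov process.

\appendix
\section{Evaluation of the Gaussian average}

Here we derive (\ref{Y}), starting with the full flow. Put
$\eta=\sigma=1$ and take $\ve R$ along the first axis. Write
\[
\nu=d-1,\qquad E=e^{-R^2/2},\qquad S=2(1-E),\qquad\theta=R^2E/S .
\]
Then $(A_dS)'/(A_dS)=\kappa\equiv(\nu+2\theta)/R$. Let
$G_i=\partial_iu_1$. For any field $X$ put $\Delta X=X(\ve R)-X(\ve0)$
and $\bar X=[X(\ve R)+X(\ve0)]/2$. Differentiating the radial velocity
along the frozen motion gives
\begin{equation}
\label{A1}
Y=\Delta u_1(\bar G_1-\kappa\Delta u_1)
+\sum_{j\ge2}\Delta u_j\Big(\bar G_j+\frac{\Delta u_j}{R}\Big)
+\sum_{i\ge1}\bar u_i\,\Delta G_i .
\end{equation}
The $2d$ Gaussian pairs $(\Delta u_i,\bar G_i)$ and
$(\bar u_i,\Delta G_i)$ are independent of each other. This follows from
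the invariance of (\ref{cov}) under reflections of the transverse axes,
and under $\ve u(\ve r)\to\ve u(\ve R-\ve r)$. Differentiating
(\ref{cov}) gives their covariances, with $\omega=(d+1)/\nu$ and $j\ge2$:
\[
\begin{array}{cccc}
(X_1,X_2)&\av{X_1^2}&\av{X_2^2}&\av{X_1X_2}\\[1mm]\hline
(\Delta u_1,\bar G_1)&S&(1+E-\theta S)/2&RE\\
(\bar u_1,\Delta G_1)&(1+E)/2&S(1+2\theta)&-RE\\
(\Delta u_j,\bar G_j)&S(1+2\theta/\nu)&\omega(1+E)/2&-RE/\nu\\
(\bar u_j,\Delta G_j)&(1+E-\theta S/\nu)/2&\omega S&RE/\nu
\end{array}
\]
The entries of the last column cancel in the mean, so
$\av Y=-\kappa S+(\nu+2\theta)S/R=0$.

Each term of (\ref{A1}) has the form $X_1(X_2+cX_1)$. By Wick's theorem
its variance is
\[
\av{X_1^2}\av{X_2^2}-\av{X_1X_2}^2+2\big(\av{X_1X_2}+c\av{X_1^2}\big)^2 .
\]
The products $\av{X_1^2}\av{X_2^2}$ add up to
$S[(d+2)(1+E)+4d\theta E/\nu]$. In the second and fourth rows $c=0$, and
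their remaining terms cancel the terms $-\av{X_1X_2}^2$ of the first and
third rows. Using $RE=\theta S/R$, the last bracket is
$-S(\nu+\theta)/R$ for the first row and $S(\nu+\theta)/(\nu R)$ for the
third. Altogether
\begin{equation}
\label{A2}
\frac{\av{Y^2}}{S}=(d+2)(1+E)
+\frac{2d}{d-1}\Big[2\theta E+\frac{S}{R^2}(d-1+\theta)^2\Big].
\end{equation}
Each of $E$, $\theta$ and $S/R^2$ lies in $(0,1]$ and tends to $1$ as
$R\to0$. So (\ref{A2}) is at most $2dc_d$, where
\begin{equation}
c_d=\frac{d+2}{d}+\frac{d^2+2}{d-1}.
\end{equation}
This gives $c_2=8$ and $c_3=43/6$. For the linearised flow $Y/R$ is
independent of $R$, and equals the mean-square limit as $R\to0$ of $Y/R$
for the full flow. In that case (\ref{Y}) holds with equality.

\end{document}
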